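\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\rev}{\rightleftharpoons}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Node Balance and Universality: A Single Mass-Action System of Deficiency One Approximates Every Diffeomorphism up to a Given Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
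\maketitle

\begin{abstract}
A weakly reversible network of deficiency one is node balanced when its rate constants satisfy one relation, and its positive solutions then converge to steady states. We show that the failure of this relation can force dynamics of every kind, in one fixed system. For any $d$ and any $A_0>0$ we construct a mass-conserving network of deficiency one that consists of reversible binding reactions and has the following property. For \emph{every} choice of rate constants that violates the relation by a factor of at least $e^{A_0}$, \emph{every} diffeomorphism of every compact manifold of dimension at most $d$ is approximated, to any accuracy and with any number of derivatives, by the return map on an attracting invariant manifold. Neither the network nor the rate constants depend on the diffeomorphism or on the accuracy. Only the stoichiometric compatibility class is chosen.

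The proof uses a result of independent interest: polynomial vector fields of degree at most $11$ on $\R^{14d+18}$, which form a finite dimensional family, have the same approximation property.
\end{abstract}

\section{Introduction}

Node balanced steady states were introduced by Feliu, Cappelletti and Wiuf \cite{FCW} as a common generalization of the complex and detailed balanced steady states of Horn and Jackson \cite{HJ}. A weakly reversible reaction graph of deficiency $\delta$ singles out $\delta$ relations among the rate constants. When they hold, each positive stoichiometric compatibility class contains one positive steady state, which is asymptotically stable. It is now known to attract the whole positive class \cite{OpenAI,Lv}; see also \cite{Craciun}. For $\delta=0$ there is no relation, and the network alone settles the dynamics.

We ask what a network still says about its dynamics when the relations fail. The first case is $\delta=1$. An example is the cycle of two enzymatic conversions
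\begin{equation}\label{eq:futile}
E+X_1\rev C\rev E+X_2,\qquad E'+X_2\rev C'\rev E'+X_1 .
\end{equation}
Let $\kappa_j^+$ and $\kappa_j^-$ be the forward and backward rate constants of the $j$-th step. The single relation is $\mA(\kappa)=0$, where
\begin{equation}\label{eq:affinity}
\mA(\kappa)=\sum_j\log\frac{\kappa_j^+}{\kappa_j^-}
\end{equation}
is the \emph{affinity}, that is, the thermodynamic force that drives the cycle.

The networks in this paper are longer versions of \eqref{eq:futile}. Each enzyme binds its substrates one by one and then releases its products one by one. There is still only one cycle and one relation. Given $d$ and $A_0>0$, we construct such a network for which every $\kappa$ with $|\mA(\kappa)|\ge A_0$ gives a \emph{universal} system (Theorem~\ref{thm:main}). This means that, as the compatibility class varies, the system approximates every diffeomorphism of every compact manifold of dimension at most $d$ as a return map on an attracting invariant manifold.

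For instance, take $d=2$ and $A_0=\log2$. If all rate constants equal $1$, then every positive solution converges. Double any one of them. Then different initial concentrations produce every structurally stable surface diffeomorphism, and arbitrarily many coexisting stable limit cycles (Corollary~\ref{cor:stable}). If one step of each enzyme is made irreversible, then universality holds for all rate constants (Corollary~\ref{cor:irrev}).

It has long been known that deficiency one is compatible with instability \cite{Feinberg}. Boros and Hofbauer found deficiency one systems with up to four limit cycles, and also mass-conserving and bimolecular examples with several limit cycles \cite{BH1,BH2,BH3}. Without a bound on the deficiency, a given vector field can be approximated by a mass-action system. This goes back to Korzukhin \cite{Korzukhin}; see \cite{SSW,Plesa,Dack} for modern constructions, and \cite{EK} for networks with many limit cycles. In these results the network and its rate constants are designed for the target, and the network grows as the target becomes more complicated. They leave open whether a \emph{fixed} network has only a limited repertoire. For steady states it does, since they are described by polynomial equations of fixed degree. We show that for attractors it need not, even when the rate constants are fixed as well.

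The main difficulty is that a fixed system has only finitely many conserved quantities, whereas diffeomorphisms form an infinite dimensional space. We store the target in the digits of a few real numbers, and read them out with a stable periodic orbit (Theorem~\ref{thm:poly}). The read-out samples a rapidly oscillating function with a comb of narrow pulses. This idea is taken from Boshernitzan's work \cite{Bosh} on universal differential equations, a subject started by Rubel \cite{Rubel}. Bournez and Pouly \cite{BP} later constructed a fixed polynomial system whose solutions approximate every function of time, and mass-action networks are known to be Turing complete \cite{Fages}. These results concern the values taken by individual solutions, while we need a whole invariant manifold that attracts and survives perturbations. Universal dynamics in a renormalized sense is generic in certain open sets of diffeomorphisms \cite{Turaev}, but such genericity gives no information on a particular polynomial family.

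The second step places all polynomial vector fields of a given degree and dimension inside one mass-action system (Theorem~\ref{thm:chem}). It uses realization of jets and reduction to invariant manifolds, as in the work of Pol\'a\v{c}ik and Vakulenko \cite{Polacik,Vakulenko}. It also uses dependent species and split reactions, as in the inheritance theory of Banaji, Boros and Hofbauer \cite{BBH,Banaji}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and defines what it means to realize a dynamics. Section~\ref{sec:networks} introduces the networks and states the results. Section~\ref{sec:scope} discusses their scope, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:poly} and~\ref{thm:chem}.

\section{Reaction networks and attracting manifolds}\label{sec:prelim}

Manifolds denoted by $M$ are smooth, compact, of positive dimension and without boundary. We write $\Diff^k(M)$ for the space of $C^k$ diffeomorphisms of $M$ with the $C^k$ topology, where $1\le k<\infty$. \emph{Periodic} functions of time have period $1$.

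\subsection{Reaction networks}

A \emph{reaction network} $\mN$ is a finite set of reactions $\alpha\to\alpha'$ between complexes, which are nonnegative integer combinations of species. With rate constants $\kappa$, its \emph{mass-action system} $(\mN,\kappa)$ is
\[
\dot x=\sum_{\alpha\to\alpha'}\kappa_{\alpha\to\alpha'}\,x^\alpha\,(\alpha'-\alpha).
\]
The reaction vectors $\alpha'-\alpha$ span the stoichiometric subspace $S$. The intersections of the translates of $S$ with the positive orthant are the \emph{positive stoichiometric compatibility classes}, or simply \emph{classes}. They are forward invariant, and they are parametrized by an open subset of the quotient by $S$. The network is \emph{mass-conserving} if $S^\perp$ contains a positive vector.

A \emph{reaction graph} \cite{FCW} is a digraph with one edge for each reaction, in which several nodes may carry the same complex. A state is \emph{node balanced} if inflow equals outflow at each node. One node per complex gives complex balance, and one component per reversible pair gives detailed balance. Every node balanced state is complex balanced \cite[Proposition 5]{FCW}. The \emph{deficiency} of $\mN$ is $m-\ell-\dim S$, where $m$ is the number of complexes and $\ell$ is the number of components of the graph on the complexes.

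\begin{example}\label{ex:futile}
Network \eqref{eq:futile} has $m=6$, $\ell=2$ and $\dim S=3$, so its deficiency is one. A class is specified by the totals of the two enzymes and the total of the substrate. These totals are the kind of quantity that we will tune.
\end{example}

\subsection{Realization of dynamics}

Let $\Pi$ be a local $C^k$ diffeomorphism, defined near a compact $C^k$ submanifold $M'$ that it maps bijectively onto itself. The derivative of $\Pi$ acts on the tangent bundle of $M'$ and on its normal (quotient) bundle. Write $T\Pi$ and $N\Pi$ for these actions, and put
\[
\rho_N=\lim_{m\to\infty}\max_{M'}\|N\Pi^m\|^{1/m},\qquad
\rho_T=\max\Big\{1,\ \lim_{m\to\infty}\max_{M'}\|(T\Pi^m)^{-1}\|^{1/m}\Big\}.
\]
We call $M'$ \emph{$k$-attracting} if $\rho_N\rho_T^k<1$. If the normal bundle has an invariant subbundle, then $\rho_N$ is the larger of the corresponding rates on the subbundle and on the quotient.

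We use the \emph{persistence theorem} \cite{Fenichel71}, \cite[Theorem 4.1]{HPS}. It states that if $M'$ is $k$-attracting, then every map sufficiently $C^k$-close to $\Pi$ has a $k$-attracting invariant manifold, which is the image of an embedding $C^k$-close to the inclusion of $M'$. Both $\rho_N$ and $\rho_T$ are upper semicontinuous under such perturbations.

\begin{definition}\label{def:realize}
Let $\mU\subseteq\Diff^k(M)$ be open. A $C^k$ vector field $f$ on an open subset of an affine space \emph{realizes} $\mU$ if there are
\begin{enumerate}[(i)]
\item a compact invariant set $W$ and a smooth map $\theta$ from a neighbourhood of $W$ to $\R/\Z$ with $d\theta(f)>0$,
\item a $C^k$ embedding $\iota$ of $M$ into $\Sigma=\theta^{-1}(0)$ with image $W\cap\Sigma$,
\end{enumerate}
such that $\iota(M)$ is $k$-attracting for the first return map $\Pi$ of $\Sigma$, and $\iota^{-1}\circ\Pi\circ\iota\in\mU$.
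\end{definition}

In this situation $W$ is an asymptotically stable invariant manifold of dimension $\dim M+1$. The flow on $W$ is a suspension of a member of $\mU$.

\begin{lemma}\label{lem:robust}
\begin{enumerate}[(i)]
\item Realization of $\mU$ is preserved by affine changes of coordinates and by multiplication of $f$ by a positive smooth function.
\item It is preserved by perturbations of $f$ that are $C^k$-small near $W$.
\item Consider a smooth system $\dot y=\eps g(y,p,\eps)$, $\dot p=h(y,p,\eps)$. Let $p^*$ be smooth, with $h(y,p^*(y),0)=0$, and assume that all eigenvalues of $D_ph(y,p^*(y),0)$ have negative real part. If $g(y,p^*(y),0)$ realizes $\mU$, then so does the system for all small $\eps>0$, on a manifold close to the graph of $p^*$ over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These operations do not change the return map, except by conjugation.

(ii) The return map depends continuously on $f$ in the $C^k$ topology, so the persistence theorem applies.

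(iii) We use Fenichel's theorem \cite[Theorem 9.1]{Fenichel79}. Over a compact neighbourhood of $W$ there is a locally invariant graph $p=p_\eps(y)$, with $p_\eps\to p^*$ in $C^{k+1}$. The linearized flow contracts its normal bundle at an exponential rate that is independent of $\eps$. By (i) and (ii), the restriction of the system to this graph realizes $\mU$, and $\rho_T$ stays bounded as $\eps\to0$. Keep the same function $\theta(y)$ in the full space. Return times are of order $1/\eps$, so the directions transverse to the graph contribute a normal rate of at most $e^{-c/\eps}$ for some $c>0$. Hence the invariant manifold is $k$-attracting in the full space when $\eps$ is small.
\end{proof}

\begin{definition}
A mass-action system is \emph{$d$-universal} if the following holds for every $M$ with $\dim M\le d$, every $k\ge1$ and every nonempty open set $\mU\subseteq\Diff^k(M)$. There is a nonempty open set of classes on each of which the system realizes $\mU$.
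\end{definition}

\section{Universal networks of deficiency one}\label{sec:networks}

\subsection{Definition and first properties}

Fix positive integers $n,D,H$. Let $\nu_1,\dots,\nu_n$ be the standard basis of $\R^n$, put $\nu_0=-(\nu_1+\dots+\nu_n)$, and let $\mW=\{-D,\dots,D\}^n$.

We first list species called \emph{substrates}. Each substrate $X$ has a weight $w_X\in\Z^n$.
\begin{itemize}
\item For each $h=(l,w,j,\pm)$ in $I=\{1,\dots,n\}\times\mW\times\{1,\dots,D\}\times\{+,-\}$ there is a substrate $Z_h$ of weight $w_h=w$.
\item For $l=1,\dots,n$ there are substrates $B_l^+$ and $B_l^-$ of weights $\nu_l$ and $-\nu_l$.
\end{itemize}
The weights add up to zero in each of the two groups. For $i=0,\dots,n$ define vectors $\gamma_i,b_i,\alpha_i$, indexed by the substrates, by
\[
(\gamma_i)_X=w_X\cdot\nu_i,\qquad
(b_i)_X=\begin{cases}\pm1&\text{if }X=Z_{(i,w,j,\pm)},\\0&\text{otherwise,}\end{cases}\qquad
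(\alpha_i)_X=H(b_i)_X+H+nD .
\]
In particular $b_0=0$ and $\sum_i\gamma_i=0$. The vectors $\alpha_i$ and $\alpha_i+\gamma_i$ are nonnegative. The entries of each of them add up to the same number $L\ge2$, which does not depend on $i$. List the molecules of $\alpha_i$, with multiplicity, as $X_{i,1},\dots,X_{i,L}$, and those of $\alpha_i+\gamma_i$ as $X_{i,L+1},\dots,X_{i,2L}$.

\begin{definition}\label{def:network}
The species of the network $\mN(n,D,H)$ are the substrates and the \emph{enzyme forms} $E_{i,j}$, for $0\le i\le n$ and $j\in\Z/2L\Z$. Its reactions are the steps
\begin{align*}
E_{i,j-1}+X_{i,j}&\rev E_{i,j}, && 1\le j\le L,\\
E_{i,j-1}&\rev E_{i,j}+X_{i,j}, && L<j\le 2L .
\end{align*}
The rate constants of step $(i,j)$ are $\kappa^+_{ij}$ from left to right and $\kappa^-_{ij}$ from right to left. The affinity $\mA(\kappa)$ is the sum \eqref{eq:affinity} over all steps.
\end{definition}

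Thus the $i$-th enzyme converts $\alpha_i$ into $\alpha_i+\gamma_i$, and one turn of all $n+1$ enzymes leaves the state unchanged, as in Example~\ref{ex:futile}.

\begin{proposition}\label{prop:structure}
Let $\mN=\mN(n,D,H)$.
\begin{enumerate}[(i)]
\item $\mN$ is mass-conserving and has deficiency one, and $\dim S=2L(n+1)-1$.
\item If $\mA(\kappa)=0$, then there is a positive detailed balanced steady state. If $\mA(\kappa)\ne0$, then there is no positive node balanced steady state for any reaction graph.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Give mass $1$ to each substrate and mass $1+\min(j,2L-j)$ to $E_{i,j}$, for $0\le j<2L$. Every step conserves mass.

Consider a linear relation among the reaction vectors of the $2L(n+1)$ forward steps. The enzyme coordinates force all steps of the $i$-th enzyme to have the same coefficient $c_i$, and then $\sum_ic_i\gamma_i=0$. The coordinate $B_l^+$ gives $c_l=c_0$. So, up to scaling, the only relation is that the sum of all forward steps is zero. This gives $\dim S$.

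A cycle in the undirected graph on the complexes would give a relation that involves only one enzyme. Hence this graph is a forest, and $m-\ell=2L(n+1)$. The deficiency is therefore one.

(ii) A node balanced state is complex balanced. On a forest, complex balance implies detailed balance, as one sees by removing leaves one at a time. A positive state $x$ is detailed balanced when, for every step, $\log(\kappa^+_{ij}/\kappa^-_{ij})$ is the scalar product of $\log x$ with the reaction vector. By the description of the relations in (i), these equations are solvable if and only if $\mA(\kappa)=0$.
\end{proof}

\subsection{Main results}

\begin{theorem}[\textbf{Node balance and universality}]\label{thm:main}
Let $d\ge1$ and $A_0>0$. There is a mass-conserving network $\mN$ of deficiency one, consisting of reversible reactions of the form $X+X'\rev X''$, with the following properties.
\begin{enumerate}[(i)]
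\item If $\mA(\kappa)=0$, then $(\mN,\kappa)$ is detailed balanced, and each class contains a steady state that attracts the whole class.
\item If $|\mA(\kappa)|\ge A_0$, then $(\mN,\kappa)$ is $d$-universal.
\end{enumerate}
One can take $\mN=\mN(14d+18,11,H)$ for any sufficiently large $H$.
\end{theorem}

Part (i) follows from Proposition~\ref{prop:structure} and the convergence theorem for detailed balanced systems \cite{OpenAI,Lv}. It is included for contrast and is not used below. Part (ii) is the combination of the next two theorems, which are proved in Section~\ref{sec:proofs}.

\begin{theorem}[\textbf{Universality in bounded degree and dimension}]\label{thm:poly}
Let $\dim M\le d$, let $k\ge1$, and let $\mU\subseteq\Diff^k(M)$ be nonempty and open. Then $\mU$ is realized by a polynomial vector field of degree at most $11$ on $\R^{14d+18}$.
\end{theorem}

\begin{theorem}[\textbf{All polynomial vector fields in one system}]\label{thm:chem}
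For all $n,D\ge1$ and $A_0>0$ there is $H_0$ such that the following holds for $H\ge H_0$. Let $\kappa$ be any rate constants of $\mN=\mN(n,D,H)$ with $|\mA(\kappa)|\ge A_0$. If some polynomial vector field of degree at most $D$ on $\R^n$ realizes $\mU$, then $(\mN,\kappa)$ realizes $\mU$ on a nonempty open set of classes.
\end{theorem}

Robust properties of diffeomorphisms are inherited exactly, and not only approximately.

\begin{corollary}\label{cor:stable}
Let $\mN$ be as in Theorem~\ref{thm:main}, and fix $\kappa$ with $|\mA(\kappa)|\ge A_0$. Each of the following occurs on a nonempty open set of classes.
\begin{enumerate}[(i)]
\item An attracting invariant manifold whose return map is topologically conjugate to any prescribed $C^1$ structurally stable diffeomorphism of a manifold of dimension at most $d$.
\item At least $m$ hyperbolic stable limit cycles, for any prescribed $m$.
\item If $d\ge2$, a hyperbolic attractor whose return map has topological entropy larger than any prescribed number.
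\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $\mU$ be a $C^1$ neighbourhood of the given map in which all maps are conjugate. For (ii), let $\mU$ be the set of circle diffeomorphisms with at least $m$ hyperbolic attracting fixed points. For (iii), let $\mU$ be a small $C^1$ neighbourhood of a high power of a hyperbolic automorphism of the two-torus.
\end{proof}

\begin{corollary}\label{cor:irrev}
For every $d$ there is a mass-conserving bimolecular network of deficiency one that is $d$-universal for all positive rate constants.
\end{corollary}

This network is obtained by deleting the backward reaction of step $(i,L+1)$ for each $i$. The proof is given at the end of Section~\ref{sec:proofs}.

\section{The scope of Theorem~\ref{thm:main}}\label{sec:scope}

Several features of the statement cannot be improved. The deficiency cannot be zero, because networks of deficiency zero have no nonconstant positive periodic solutions \cite{Feinberg}. Some rate constants must be excluded, because every weakly reversible network is complex balanced for suitable rate constants. The bound $d$ is needed, since an invariant manifold cannot have larger dimension than the class that contains it.

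Nor can return maps be replaced by arbitrary flows. A flow may have arbitrarily many hyperbolic equilibria, while B\'ezout's theorem bounds the number of nondegenerate steady states in the classes of a fixed network. Flows are covered through their time-one maps.

We make no claim for $0<|\mA(\kappa)|<A_0$. The networks have many linkage classes and do not satisfy the hypotheses of the Deficiency One Theorem \cite{Feinberg}. The networks are also very large, and the open sets of classes that we find are very small. The theorem limits what can be deduced from a network and its rate constants, and is not meant as a practical design.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:poly}}

Put $q=2d+2$. We first realize $\mU$ by a periodic vector field on $\R^q$. We then replace this field by one of fixed algebraic form, which is steered by $2q$ periodic signals. Finally, we produce arbitrary signals with a system of fixed form.

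\begin{lemma}\label{lem:suspension}
There are a smooth periodic vector field $f(y,t)$ on $\R^q$, with compact support in $y$, and an embedding $\iota_0\colon M\to\R^q$, such that $\iota_0(M)$ is invariant and $k$-attracting for the time-one map $\Phi$ of $f$, and $\iota_0^{-1}\circ\Phi\circ\iota_0\in\mU$.
\end{lemma}

\begin{proof}
Choose a smooth $F\in\mU$. The quotient of $M\times\R$ by $(m,t+1)\sim(F(m),t)$ is a compact manifold of dimension at most $d+1$. By Whitney's theorem it embeds in $\R^q$. This gives a smooth family of embeddings $\iota_t\colon M\to\R^q$ with $\iota_{t+1}=\iota_t\circ F$.

Let $\pi_t$ be the nearest point projection onto $M_t=\iota_t(M)$, and define $V_t$ on $M_t$ by $V_t\circ\iota_t=\partial_t\iota_t$. Both are periodic in $t$. Near $M_t$ put
\[
f(y,t)=V_t(\pi_ty)-c\,(y-\pi_ty),
\]
and cut this field off away from $M_t$. The curves $t\mapsto\iota_t(m)$ are solutions, so $\Phi\circ\iota_0=\iota_0\circ F$. On $M_t$, the derivative of $y-\pi_ty$ is the orthogonal projection onto the normal space. Hence the term with $c$ leaves $\rho_T$ unchanged and multiplies $\rho_N$ by $e^{-c}$. Take $c$ large.
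\end{proof}

Let $B$ be a closed ball centred at $0$, of radius $r_B$, whose interior contains the support of $f$ and all $M_t$. Let $K$ be a compact neighbourhood of $M_0$ in the interior of $B$.

\begin{lemma}\label{lem:control}
There are continuous periodic functions $u,w\colon\R\to\R^q$, with $|w|\le1/(2r_B)$, such that the time-one map of
\begin{equation}\label{eq:control}
\dot y=\frac{u}{1+w\cdot y}
\end{equation}
is as close to $\Phi$ in $C^k(K)$ as we wish. The same holds for all continuous periodic pairs that are uniformly close enough to $(u,w)$.
\end{lemma}

\begin{proof}
We use the standard continuity property behind fast switching in control theory; see \cite[Chapter 8]{AS}. Let $g_m(y,t)$ and $g(y,t)$ be piecewise continuous in $t$ and uniformly bounded in $C^{k+1}(B)$. Assume that
\[
\int_0^t(g_m-g)(\cdot,s)\,ds\to0\quad\text{in }C^k(B),\text{ uniformly for }t\in[0,1],
\]
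and that the trajectories of $g$ from $K$ stay in the interior of $B$ for $t\in[0,1]$. Then the time-one maps converge in $C^k(K)$.

To see this, let $y_m$ and $y$ be solutions with the same initial value. Then
\[
y_m(t)-y(t)=\int_0^t\big(g_m(y_m,s)-g_m(y,s)\big)\,ds+\int_0^t(g_m-g)(y(s),s)\,ds .
\]
The last integral tends to zero uniformly, as one sees by approximating $y(s)$ by step functions. Gronwall's inequality gives uniform convergence. The same argument applies to the variational equations up to order $k$.

Now consider the functions $1/(1+w\cdot y)$ with $|w|<1/(2r_B)$. Their closed linear span in $C^{k+1}(B)$ contains all their derivatives with respect to $w$ at $w=0$. So it contains all monomials, and it equals $C^{k+1}(B)$. Using a partition of unity in $t$, we can therefore approximate $f$ in $C^{k+1}(B)$, uniformly in $t$, by a field
\[
f_1(y,t)=\frac1J\sum_{j=1}^J\frac{u_j(t)}{1+w_j\cdot y},
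\]
where the $u_j$ are continuous and periodic and the $w_j$ are constant.

For an integer $m$, let $(u,w)(t)=(u_j(t),w_j)$ whenever the fractional part of $mt$ lies in $[(j-1)/J,j/J)$. As $m\to\infty$, the fields \eqref{eq:control} converge to $f_1$ in the sense above. For fixed $m$, mollification of $(u,w)$ preserves the bounds and converges in $L^1$, so the fields again converge in this sense. So do the fields obtained from uniform perturbations of $(u,w)$. Applying the continuity property to each of these approximations in turn proves the lemma.
\end{proof}

We now construct the signals. For $0<r<1$, let
\[
P_r(z)=\frac{1-r^2}{|1-rz|^2}
\]
be the Poisson kernel. The function $P_r(e^{2\pi it})$ has mean $1$, and it concentrates at the integers as $r\to1$. For $\tau>1$ put
\[
\varphi(t)=\frac1{\tau+\cos(2\pi t-1)} .
\]
Consider the following system for $\zeta,z_0,\dots,z_{2q}\in\C$ and $v\in\R^{2q}$:
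\begin{equation}\label{eq:generator}
\begin{aligned}
\dot\zeta&=2\pi i\,\zeta+\Lambda(1-|\zeta|^2)\zeta,\\
\dot z_l&=i\,\omega_l(\zeta)\,z_l+\Lambda P_r(\zeta)\,(c_l-z_l), && 0\le l\le2q,\\
\dot v_l&=R\,P_{r'}(z_0)\,(C\re z_l-v_l), && 1\le l\le 2q .
\end{aligned}
\end{equation}
Here $\omega_0=2\pi N$ and $c_0=1$, and for $l\ge1$,
\[
\omega_l(\zeta)=\frac{2\pi\beta_l\,\im(e^{-i}\zeta)}{(\tau+\re(e^{-i}\zeta))^2},\qquad c_l=e^{i\beta_l\varphi(0)} .
\]
The parameters are $\Lambda,R,C>0$, a positive integer $N$, the numbers $\tau>1$ and $r,r'\in(0,1)$, and $\beta_1,\dots,\beta_{2q}\in\R$.

\begin{lemma}\label{lem:generator}
Let $h\colon\R\to\R^{2q}$ be continuous and periodic, and let $\Lambda,\eps>0$. The remaining parameters can be chosen so that \eqref{eq:generator} has a periodic solution with
\[
\zeta(t)=e^{2\pi it},\qquad |z_l(t)|\le1,\qquad \sup_t|v_l(t)-h_l(t)|<\eps\quad\text{for all }l,
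\]
whose nontrivial Floquet multipliers all have modulus at most $e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ and $g$ be continuous periodic functions. The periodic solution of $\dot v=\gamma(g-v)$ is
\[
S_\gamma g(t)=\int_{-\infty}^tg(s)\,\gamma(s)\exp\Big(-\int_s^t\gamma\Big)\,ds .
\]
It depends continuously on $(\gamma,g)$ in the supremum norm $\|\cdot\|$. It is a weighted average of the past values of $g$, in which the times before $t-\Delta$ have total weight $\exp(-\int_{t-\Delta}^t\gamma)$. Splitting the integral into periods gives
\begin{equation}\label{eq:average}
\|S_\gamma g\|\le\Big(1-e^{-\int_0^1\gamma}\Big)^{-1}\int_0^1\gamma\,|g| .
\end{equation}
We choose the parameters in four steps.

\emph{Choice of $N$ and $R$.} Let $\gamma(t)=R\,P_{r'}(e^{2\pi iNt})$. Its integral over any interval of length $1/N$ equals $R/N$. Hence, for every $r'$,
\[
\|S_\gamma h_l-h_l\|\le\sup_{|t-s|\le1/N}|h_l(t)-h_l(s)|+2\|h_l\|\,e^{-R/N}.
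\]
Fix $N$, and then $R>\Lambda$, so that the right side is smaller than $\eps/3$ for all $l$.

\emph{Choice of $C$, $\tau$ and $\beta_l$.} Fix $C>\max_l\|h_l\|$. The numbers $\cos(2\pi j/N-1)$, $0\le j<N$, are distinct, because $\pi$ is irrational. So the numbers $\varphi(j/N)$, regarded as rational functions of $\tau$, have distinct poles. Each nontrivial rational combination of them thus vanishes for only finitely many $\tau$. Fix $\tau>1$ for which they are linearly independent over $\mathbb Q$.

By Kronecker's theorem, the line $\beta\mapsto(\beta\varphi(j/N))_j$ is dense in $(\R/2\pi\Z)^N$. We can therefore choose $\beta_l$ so that $g_l(t)=C\cos(\beta_l\varphi(t))$ satisfies
\begin{equation}\label{eq:kronecker}
\frac1{1-e^{-R}}\cdot\frac RN\sum_{j=0}^{N-1}\big|g_l(j/N)-h_l(j/N)\big|<\frac\eps3 .
\end{equation}

\emph{Choice of $r'$.} Apply \eqref{eq:average} to $g_l-h_l$. As $r'\to1$, the resulting bound tends to the left side of \eqref{eq:kronecker}. Fix $r'$ so that $\|S_\gamma(g_l-h_l)\|<\eps/3$. Then $\|S_\gamma g_l-h_l\|<2\eps/3$ for all $l$.

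\emph{Choice of $r$.} Put $\psi_0(t)=2\pi Nt$, and $\psi_l=\beta_l\varphi$ for $l\ge1$. Along $\zeta=e^{2\pi it}$ we have $\omega_l=\dot\psi_l$ and $c_l=e^{i\psi_l(0)}$, and $e^{i\psi_l}$ is periodic. Substituting $z_l=e^{i\psi_l}\tilde z_l$ shows that the equation for $z_l$ has the periodic solution
\[
z_l=e^{i\psi_l}\,S_{\gamma_r}\big(e^{i(\psi_l(0)-\psi_l)}\big),\qquad \gamma_r(t)=\Lambda P_r(e^{2\pi it}).
\]
In particular $|z_l|\le1$. The function $e^{i(\psi_l(0)-\psi_l)}-1$ vanishes at the integers. By \eqref{eq:average} and $S_{\gamma_r}1=1$, we get $z_l\to e^{i\psi_l}$ uniformly as $r\to1$. Hence $R\,P_{r'}(z_0)\to\gamma$ and $C\re z_l\to g_l$ uniformly. So the periodic solution $v_l$ converges uniformly to $S_\gamma g_l$, and $\|v_l-h_l\|<\eps$ for $r$ close to $1$.

The system is triangular. The multiplier for $|\zeta|$ is $e^{-2\Lambda}$, and the multipliers for $z_l$ have modulus $e^{-\Lambda}$. The multiplier for $v_l$ is $\exp(-R\int_0^1P_{r'}(z_0)\,dt)$, which tends to $e^{-R}<e^{-\Lambda}$ as $r\to1$.
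\end{proof}

\paragraph{End of the proof of Theorem~\ref{thm:poly}.}
Let $\rho_T$ be the tangential rate of $M_0$ in Lemma~\ref{lem:suspension}, and choose $\Lambda$ with $e^{-\Lambda}(\rho_T+1)^k<1$. Choose $h=(u,w)$ by Lemma~\ref{lem:control}, and then apply Lemma~\ref{lem:generator} with a small $\eps$. Let $\tilde\Phi$ be the time-one map of \eqref{eq:control} when $(u,w)$ is replaced by the periodic solution $v(t)$.

We can make $\tilde\Phi$ as close to $\Phi$ in $C^k(K)$ as we wish. By the persistence theorem, $\tilde\Phi$ then has a $k$-attracting invariant manifold $\tilde M$ with tangential rate less than $\rho_T+1$. The restriction of $\tilde\Phi$ to $\tilde M$ is conjugate, by a $C^k$ embedding, to a member of $\mU$.

Now join \eqref{eq:generator} and \eqref{eq:control} into one autonomous system by setting $(u,w)=v$. Its dimension is
\[
2+2(2q+1)+2q+q=14d+18 .
\]
Take $\theta=\arg\zeta/2\pi$, so that $\dot\theta=1$. The return map of $\{\theta=0\}$ is a skew product over the return map of \eqref{eq:generator}. The latter has a fixed point $p_0$ with multipliers of modulus at most $e^{-\Lambda}$, and the fibre map over $p_0$ is $\tilde\Phi$. So $\{p_0\}\times\tilde M$ is invariant, and its normal rate is at most the larger of $e^{-\Lambda}$ and the normal rate of $\tilde M$. By the choice of $\Lambda$, it is $k$-attracting. Hence the system realizes $\mU$.

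Finally, multiply the vector field by
\[
|1-r\zeta|^2\,\big(\tau+\re(e^{-i}\zeta)\big)^2\,|1-r'z_0|^2\,(1+w\cdot y).
\]
This polynomial has degree $8$ and is positive near the invariant manifold. The product is a polynomial vector field of degree at most $11$. It realizes $\mU$ by Lemma~\ref{lem:robust}(i). \qed

\subsection{Proof of Theorem~\ref{thm:chem}}

Put $a=\mA(\kappa)/(n+1)$, so that $|a|\ge a_0:=A_0/(n+1)$. For $\lambda\in\R^I_{>0}$ and $\mu\in\R^n$, set $\mu_0=0$ and define, for $i=0,\dots,n$,
\begin{equation}\label{eq:J}
\begin{aligned}
A_i(y)&=a-\sum_{h\in I}(w_h\cdot\nu_i)\log(1+\lambda_h\,w_h\cdot y),\\
J_i(y)&=e^{\mu_i}\,\big(1-e^{-A_i(y)}\big)\prod_{h\in I}(1+\lambda_h\,w_h\cdot y)^{(\alpha_i)_{Z_h}} .
\end{aligned}
\end{equation}
These functions are defined on the neighbourhood of $0\in\R^n$ where all $1+\lambda_hw_h\cdot y$ are positive. On this neighbourhood let
\[
g_{\lambda,\mu}=\sum_{i=0}^n\nu_iJ_i=(J_1-J_0,\dots,J_n-J_0).
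\]
This family depends on $\kappa$ only through $a$. We first show that each member can be reached by a choice of class, and then that the family approximates all polynomial vector fields of degree at most $D$.

\begin{lemma}\label{lem:reduction}
If $g_{\lambda,\mu}$ realizes $\mU$ for some $\lambda,\mu$, then $(\mN,\kappa)$ realizes $\mU$ on some class.
\end{lemma}

\begin{proof}
Let $x$ be the vector of substrate concentrations, and let $e_{ij}$ be the concentration of $E_{i,j}$, for $0\le j<2L$. Identify substrates with unit vectors, and put
\[
c_{ij}=\sum_{m\le\min(j,L)}X_{i,m}-\sum_{L<m\le j}X_{i,m},\qquad \tilde x=x+\sum_{i,j}c_{ij}\,e_{ij}.
\]
The steps $(i,j)$ with $j<2L$ do not change $\tilde x$, and the forward step $(i,2L)$ changes it by $\gamma_i$. Define the injective linear map $\Gamma$ by $(\Gamma y)_X=w_X\cdot y$, so that $\Gamma\nu_i=\gamma_i$.

Choose a positive vector $x^0$ and positive numbers $T_0,\dots,T_n,\eta,\eps$. The conditions
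\[
\sum_je_{ij}=\eps T_i\quad(0\le i\le n),\qquad \tilde x=x^0+\eta\,\Gamma y\quad\text{for some }y\in\R^n
\]
define an affine space that is invariant under translation by $S$. Its dimension is $n+(n+1)(2L-1)=\dim S$, so its positive part is a class. We use $y$ and $p_{ij}=e_{ij}/(\eps T_i)$ as coordinates, with $\sum_jp_{ij}=1$. The mass-action equations become
\begin{equation}\label{eq:slowfast}
\dot y=\frac\eps\eta\sum_{i=0}^n\nu_i\,T_i\big(\kappa^+_{i,2L}\,p_{i,2L-1}-\kappa^-_{i,2L}\,x_{X_{i,2L}}\,p_{i,0}\big),\qquad \dot p_i=Q_i(x)\,p_i,
\end{equation}
where $x=x^0+\eta\Gamma y-\eps\sum_{i,j}T_i\,c_{ij}\,p_{ij}$. Here $Q_i(x)$ is the Laplacian of the cycle of the forms of the $i$-th enzyme, with the substrate concentrations included in the edge labels.

\emph{The limit $\eps\to0$.} For positive $x$ the cycle is strongly connected. So $Q_i(x)$ has a unique stationary probability vector, which is positive, and its eigenvalues on the vectors with sum zero have negative real part. By the Matrix-Tree Theorem, the stationary net flux through each step of the cycle is \cite{KA}
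\[
\frac{K_i^+x^{\alpha_i}-K_i^-x^{\alpha_i+\gamma_i}}{\Delta_i(x)},\qquad K_i^\pm=\prod_{j=1}^{2L}\kappa^\pm_{ij}.
\]
The polynomial $\Delta_i(x)$ is the sum, over all rooted spanning trees of the cycle, of the products of the edge labels. The backward steps $1,\dots,L$ and the forward steps $L+2,\dots,2L$ form a spanning tree rooted at $E_{i,0}$, and their labels do not involve $x$. Hence $\Delta_i(0)>0$.

By Lemma~\ref{lem:robust}(iii), it suffices to choose $x^0$, $T_i$ and $\eta$ so that $\mU$ is realized by
\begin{equation}\label{eq:reduced}
\frac1\eta\sum_{i=0}^n\nu_i\,\frac{T_iK_i^+x^{\alpha_i}}{\Delta_i(x)}\big(1-e^{-\tilde A_i}\big),\qquad
\tilde A_i=\log\frac{K_i^+}{K_i^-}-\gamma_i\cdot\log x,
\end{equation}
on the region where $x=x^0+\eta\Gamma y$ is positive. The resulting invariant manifold of \eqref{eq:slowfast} then lies in the positive orthant.

\emph{The limit $\eta\to0$.} With positive numbers $s_1,\dots,s_n$ to be chosen, take
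\[
x^0_{Z_h}=\frac\eta{\lambda_h},\qquad x^0_{B_l^+}=s_l\sqrt\eta,\qquad x^0_{B_l^-}=\sqrt\eta .
\]
Since $\sum_hw_h=0$, the value of $\tilde A_i$ at $y=0$ does not depend on $\eta$. For $1\le i\le n$ it equals
\[
\log\frac{K_i^+}{K_i^-}+\sum_{h\in I}(w_h\cdot\nu_i)\log\lambda_h-\log s_i .
\]
Choose $s_i$ so that this value is $a$. Since $\sum_i\gamma_i=0$, we have $\sum_{i=0}^n\tilde A_i=\mA(\kappa)$, and so $\tilde A_0(0)=a$ too. Next choose $T_i$ so that
\[
\frac{T_iK_i^+(x^0)^{\alpha_i}}{\Delta_i(0)}=\eta\,e^{\mu_i}.
\]

We have $x_{Z_h}/x^0_{Z_h}=1+\lambda_hw_h\cdot y$. As $\eta\to0$, we also have $x_{B_l^\pm}/x^0_{B_l^\pm}\to1$ and $\Delta_i(x)\to\Delta_i(0)$, with all derivatives in $y$, uniformly on compact sets. Thus \eqref{eq:reduced} converges to $g_{\lambda,\mu}$ in $C^k$ on compact subsets of the domain of $g_{\lambda,\mu}$. By Lemma~\ref{lem:robust}(ii), it realizes $\mU$ for small $\eta$.
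\end{proof}

Let $\phi(A)=\log|1-e^{-A}|$. Since $\alpha_i-\alpha_0=Hb_i$, near $y=0$ we have
\begin{equation}\label{eq:G}
\log\frac{J_i}{J_0}=\mu_i+G_i,\qquad
G_i(y)=H\sum_{h\in I}(b_i)_{Z_h}\log(1+\lambda_hw_h\cdot y)+\phi(A_i(y))-\phi(A_0(y)),
\end{equation}
for $1\le i\le n$. Note that $G_i(0)=0$. Let $\mJ$ be the space of polynomial maps $\R^n\to\R^n$ of degree at most $D$ without constant term, with a fixed norm.

\begin{lemma}\label{lem:jets}
There are $H_0$ and a compact set $\mathcal L\subset\R^I_{>0}$, depending only on $n,D,a_0$, with the following property. If $H\ge H_0$ and $|a|\ge a_0$, then every $V\in\mJ$ with $|V|\le1$ is the Taylor polynomial of order $D$ of $G=(G_1,\dots,G_n)$ at $0$, for some $\lambda\in\mathcal L$.
\end{lemma}

\begin{proof}
Write the Taylor polynomial of $G$ as $H\,\Theta(\lambda)+R_a(\lambda)$, where $\Theta$ comes from the sum in \eqref{eq:G} and $R_a$ from the terms with $\phi$. Neither $\Theta$ nor $R_a$ depends on $H$.

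Define $\lambda^0$ by $\lambda^0_{(l,w,j,\pm)}=j$. The terms with opposite signs cancel, so $\Theta(\lambda^0)=0$. For $h=(l,w,j,+)$,
\[
\frac{\partial\Theta}{\partial\lambda_h}(\lambda^0)=\nu_l\sum_{m=1}^D(-j)^{m-1}(w\cdot y)^m .
\]
Let $j$ run through $1,\dots,D$. By the Vandermonde determinant, the image of the derivative of $\Theta$ at $\lambda^0$ contains $\nu_l\,(w\cdot y)^m$ for all $l$, all $w\in\mW$ and all $1\le m\le D$.

For fixed $m$, the powers $(w\cdot y)^m$ span the forms of degree $m$. Indeed, a linear functional that annihilates them defines a polynomial of degree at most $D$ in $w$ that vanishes on the grid $\mW$. This polynomial is zero, and hence so is the functional.

Therefore $\Theta$ is a submersion at $\lambda^0$. There are $\varrho>0$ and a continuous map $\hat\lambda$ from the ball $\{U\in\mJ:|U|\le\varrho\}$ to $\R^I_{>0}$ with $\Theta(\hat\lambda(U))=U$. Let $\mathcal L$ be its image.

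The function $\phi'(A)=1/(e^A-1)$ and all its derivatives are bounded on $|A|\ge a_0$. So $|R_a(\lambda)|\le C_0$ for all $\lambda\in\mathcal L$ and $|a|\ge a_0$, with some constant $C_0$. Put $H_0=(C_0+1)/\varrho$. For $H\ge H_0$ and $|V|\le1$, the continuous map
\[
U\mapsto\frac1H\big(V-R_a(\hat\lambda(U))\big)
\]
sends the ball into itself. By Brouwer's theorem it has a fixed point $U$, and $\lambda=\hat\lambda(U)$ satisfies $H\,\Theta(\lambda)+R_a(\lambda)=V$.
\end{proof}

\paragraph{End of the proof of Theorem~\ref{thm:chem}.}
Let $H\ge H_0$. Let $P=P^{(0)}+\dots+P^{(D)}$ be a polynomial vector field that realizes $\mU$, written as a sum of homogeneous parts. Fix $c\ne0$, with the sign of $a$, such that $|c|\sum_{m\ge1}|P^{(m)}|\le1$. For $0<\sigma\le1$ put
\[
\mu=c\,\sigma^DP^{(0)},\qquad V=c\sum_{m=1}^D\sigma^{D-m}P^{(m)},
\]
and choose $\lambda\in\mathcal L$ for this $V$ by Lemma~\ref{lem:jets}.

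Since $\mathcal L$ is compact and $a\ne0$ is fixed, the functions $G_i$ and $J_0$ are smooth on a fixed neighbourhood of $0$, with derivatives bounded independently of $\sigma$. Substitute $y=\sigma\xi$. By Taylor's theorem,
\[
\log\frac{J_i}{J_0}(\sigma\xi)=c\,\sigma^DP_i(\xi)+O(\sigma^{D+1}),\qquad J_0(\sigma\xi)=1-e^{-a}+O(\sigma),
\]
in $C^k$ on every compact set of values of $\xi$. The $i$-th component of $g_{\lambda,\mu}$ is $J_0\,(J_i/J_0-1)$. In the coordinates $\xi$, the equation $\dot y=g_{\lambda,\mu}(y)$ therefore reads
\[
\dot\xi=c\,(1-e^{-a})\,\sigma^{D-1}\big(P(\xi)+O(\sigma)\big).
\]
The constant in front is positive. By Lemma~\ref{lem:robust}(i) and (ii), the field $g_{\lambda,\mu}$ realizes $\mU$ when $\sigma$ is small. By Lemma~\ref{lem:reduction}, the system $(\mN,\kappa)$ realizes $\mU$ on some class.

Nearby classes are identified with this one by small translations, which change the vector field only slightly in $C^k$ near the invariant manifold. By Lemma~\ref{lem:robust}(ii), the system realizes $\mU$ on an open set of classes. \qed

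\paragraph{Proof of Corollary~\ref{cor:irrev}.}
Take $n=14d+18$ and $D=11$, and delete the backward reaction of step $(i,L+1)$ for every $i$. The complexes, the linkage classes and $S$ do not change, so the network is still mass-conserving and of deficiency one.

In the proof of Lemma~\ref{lem:reduction}, each enzyme cycle remains strongly connected through its forward steps, and the tree that gives $\Delta_i(0)>0$ is still present. Now $K_i^-=0$. So the factors $1-e^{-\tilde A_i}$ and $1-e^{-A_i}$ are replaced by $1$, and the $s_i$ may be chosen freely. Lemma~\ref{lem:jets} holds with $R_a=0$, and the last step holds with $c>0$. Hence, for large $H$, the conclusion of Theorem~\ref{thm:chem} holds for all positive rate constants. Theorem~\ref{thm:poly} completes the proof. \qed

\end{document}
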